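# The effective Nullstellensatz for differential-difference equations is Ackermannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many shifts and derivatives are needed to refute an inconsistent system of algebraic differential-difference equations? We show that the answer is a tower of exponentials for difference equations, an iterated tower for delay ODEs, and lies at the next level of the fast-growing hierarchy for delay PDEs with two derivations. For an unrestricted number of derivations it is Ackermannian. The corresponding consistency problems are complete for $\mathbf F_3=\mathrm{TOWER}$, $\mathbf F_4$, $\mathbf F_5$ and $\mathbf F_\omega=\mathrm{ACK}$. As a by-product, we lower the upper bound for zeroness of polynomial recursive sequences from ACK to TOWER.

## 1. Introduction

Let $K$ be a field of characteristic 0 with commuting derivations $\partial_1,\dots,\partial_m$, where $m\ge0$, and an endomorphism $\sigma$ commuting with them. A *system* is a finite set $\Sigma$ of polynomials over $K$ in symbols $\theta\sigma^iy_j$, where $\theta$ is a product of derivations. It has *size* at most $s$ if the number of unknowns $y_j$, the degrees, the orders of the $\theta$, and the exponents $i$ are all at most $s$.

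The system is *consistent* if the polynomials $\theta\sigma^iP$, for $P\in\Sigma$, generate a proper ideal. This is equivalent to solvability in a ring of sequences [2, 3, 4]. The cases $m=0$, $m=1$ and $m\ge2$ are difference equations, delay ODEs and delay PDEs. With two shifts, consistency is undecidable [9].

Let $B_m(s)$ be the least $B$ such that, for every $K$ and every inconsistent $\Sigma$ of size at most $s$,
$$1\in(\theta\sigma^iP:\ P\in\Sigma,\ i<B,\ \operatorname{ord}\theta\le B).$$
The problem is to determine the growth of $B_m(s)$ and the complexity of deciding consistency.

### Previous results

- For $m=0$, Ovchinnikov, Pogudin and Scanlon [2] proved decidability. Their bound is a tower of exponentials whose height grows with the dimension of the variety defined by $\Sigma$. They showed that it is sharp in dimension 0, and in dimension 1 with degree 2.
- Li, Ovchinnikov, Pogudin and Scanlon proved that $B_m(s)$ has a computable upper bound, first for $m=1$ [3] and then for all $m$ [4].

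To our knowledge, no non-elementary lower bound was known for any $m$, and no primitive recursive upper bound had been stated for any $m\ge1$.

### New results

Write $f^{(j)}$ for the $j$-th iterate of $f$. Put
$$F_0(x)=x+1,\qquad F_{k+1}(x)=F_k^{(x+1)}(x),\qquad F_\omega(x)=F_{x+1}(x).$$
Then $F_2(x)=2^{x+1}(x+1)-1$, and $F_3(x)$ is at least $\operatorname{tow}(x)$, a tower of $x$ twos. The class $\mathbf F_k$ consists of the problems decidable in time $F_k(e(n))$ for some function $e$ of a lower level [8]. Throughout,
$$p=\max(2,m),\qquad \kappa=m+p+1.$$
In particular, $\kappa=m+3$ for $m\le2$.

**Theorem 1.** There is an absolute constant $c$ such that the following hold for all $m\ge0$ and $s,n\ge1$.

(a) $B_m(s)\le F_\kappa(c(s^2+m))$.

(b) There is an inconsistent system over $\mathbb Q$ whose first $F_{m+3}(n)$ shifts, together with all their derivatives, generate a proper ideal. It has at most $c\,3^mn$ unknowns, degree at most 3, and order at most 1 both in $\sigma$ and in the derivations.

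Thus for $m=0,1,2$,
$$F_{m+3}(\Omega(s))\le B_m(s)\le F_{m+3}(O(s^2)).$$
For $m=0$, part (a) is due to [2], and part (b) shows that the height of their tower is optimal up to a constant factor. For each fixed $m$, the function $B_m$ has a primitive recursive bound. No such bound holds jointly in $m$ and $s$.

**Theorem 2.** Consistency of systems over $\mathbb Q$ is $\mathbf F_{m+3}$-complete for $m=0,1,2$. It is ACK-complete when $m$ is part of the input. For fixed $m\ge3$ it is $\mathbf F_{m+3}$-hard and belongs to $\mathbf F_{2m+1}$. All reductions are elementary.

We do not determine the exact level for fixed $m\ge3$. The gap comes only from the known bound for purely differential systems, Fact C below.

The method also applies to *polynomial recursive sequences* $u_i=h(f^{(i)}(a))$. Here $a\in K^n$, the map $f:K^n\to K^n$ is polynomial, and $h$ is a polynomial.

**Theorem 3.** (a) There is an absolute constant $c$ such that, if $f$ and $h$ have degree at most $n$ and $u_i=0$ for all $i<F_3(cn)$, then $u$ is identically zero. Hence zeroness over $\mathbb Q$ is in TOWER.

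(b) For every $k\ge1$ there is such a sequence over $\overline{\mathbb Q}$, with $n=4k$, that is not identically zero and whose first $\operatorname{tow}(k)-1$ terms vanish.

The previous general upper bound was Ackermannian [10, 11]. Novikov and Yakovenko [12, Theorem 5] had a primitive recursive bound under an additional hypothesis on $f$. An elementary bound is conjectured in [10, §4.3]. Part (b) shows that none exists over $\overline{\mathbb Q}$. We do not settle that conjecture over $\mathbb Q$.

### Method and credit

The guiding idea is due to León Sánchez and Ovchinnikov [1], who studied purely differential systems. They used Macaulay's theorem, and the superadditivity of Macaulay's bound, to show that the longest antichain with prescribed degree growth is the lexicographically greedy one. That antichain behaves like a counter: when it decrements a digit, it reloads the next digit from the growth function.

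We transfer this idea from derivatives to shifts. Macaulay's theorem assigns a lexicographic rank to each term of a partial solution. Superadditivity bounds the size of this rank without any differential elimination (Lemma 5). The rank is forced down by the pigeonhole argument of [2], which was adapted to Kolchin polynomials in [3, 4]. The greedy counter then bounds the length of the descent.

For the lower bound, we show that equations can carry out such nested counting, with one further level of nesting for each derivation. The general plan of composing "amplifiers" is familiar from lower bounds for Petri nets [15].

## 2. Tools

We call a bound *elementary* if it is at most $F_2^{(c)}$ of its argument for an absolute constant $c$. The functions $F_k(x)$ are monotone in $k$ and $x$, and
$$F_k^{(j)}(F_{k+1}(x))\le F_{k+1}(x+j).\tag{1}$$

We use basic differential algebra [16]. Every proper differential ideal of a differential $\mathbb Q$-algebra lies in a prime differential ideal. Applied to a tensor product, this shows that any two extensions of a differential field embed over it in a common extension.

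A *word* is a finite, possibly empty, sequence $\gamma=(\gamma_1\ge\dots\ge\gamma_k)$ of natural numbers. Put $|\gamma|=k$ and
$$P_\gamma(X)=\sum_{i=1}^k\binom{X-i+1+\gamma_i}{\gamma_i}.$$
Order words lexicographically, a proper prefix being smaller. This is a well-order, and it agrees with eventual domination of the polynomials $P_\gamma$.

**Fact A (Macaulay; [14, §4.2], [1, §3.2]).** Let $r\ge1$. The map $\gamma\mapsto P_\gamma(r)$ is an order-preserving bijection from the words of length at most $r$ onto $\mathbb N$. If $x=P_\gamma(r)$ with $|\gamma|\le r$, put $x^{\langle r\rangle}=P_\gamma(r+1)$.

Given a set of $x$ monomials of degree $r$, at most $x^{\langle r\rangle}$ monomials of degree $r+1$ have all their degree-$r$ divisors in the set. Some set attains this bound.

Taking the union of two extremal sets in disjoint variables gives
$$x^{\langle r\rangle}+y^{\langle r\rangle}\le(x+y)^{\langle r\rangle}.\tag{2}$$

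**Fact B ([13]).** Over an algebraically closed field, let the degree of an affine variety be the sum of the degrees of its irreducible components. Then $\deg(Y\cap Z)\le\deg Y\cdot\deg Z$. Taking the closure of a linear projection does not increase degree. A subvariety of $\mathbb A^\nu$ defined by polynomials of degree at most $s$ has degree at most $s^\nu$.

Rank the derivatives $\partial^\alpha y_i$ of $N$ unknowns lexicographically by $(|\alpha|,i,\alpha)$. For a tuple $b$ in a differential extension of $K$, let $b^{[r]}$ be the tuple of its derivatives of order at most $r$.

Consider a family $a=(a_u)$ in a field extension of $K$, indexed by the derivatives $u$ of order at most $T$. Call $u$ a *leader* if $a_u$ is algebraic over $K(a_w:w<u)$. The non-leaders give a transcendence basis of $K(a)$ over $K$. Call $a$ a *kernel of length $T$* if each $\partial_k$ extends to a derivation $K(a_u:\operatorname{ord}u<T)\to K(a)$ sending $a_u$ to $a_{\partial_ku}$.

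The leaders of a differential tuple $b$ are those of the family of all its derivatives. Derivatives of leaders of $b$ are again leaders.

**Fact C (Gustavson and León Sánchez [5, §§3, 5], building on [1]).** For $m,N,s\ge1$ there is a number $T=C^N_{s,m}\ge s$ with the following property. For each kernel $a$ of length $T$, there are $h\in[s,T]$ and a tuple $\tilde a$ in a differential extension of $K$ such that:

- $\tilde a^{[h]}$ and $(a_u)_{\operatorname{ord}u\le h}$ satisfy the same algebraic relations over $K$;
- every leader of $\tilde a$ is a derivative of a leader of order at most $h$.

For $m\le2$ one has $T\le2^Ns$. In general $T\le A(m,\cdot)^{(N)}(s)$, where $A$ is the Ackermann–Péter function.

We have $A(3,x)=2^{x+3}-3$ and $A(m+1,x)=A(m,\cdot)^{(x+1)}(1)$. Induction gives $A(m,x)\le F_{m-1}(x)$ for $m,x\ge3$. Setting $T=0$ when $m=0$, we obtain in all cases
$$T\le F_p(N+s+3).\tag{3}$$

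**Fact D ([6, Theorem 3.4], in the form given in [5, §6.3]).** Suppose a purely differential system in $N$ unknowns, of order and degree at most $s$, is inconsistent. Then 1 lies in the ideal generated by its derivatives of order at most
$$(N\alpha s)^{2^{O(N^3\alpha^3)}},\qquad\text{where }\alpha=\binom{T+m}{m}.$$

## 3. Macaulay ranks

For finite tuples $a,b$ in a differential extension of $K$, put
$$H_a(r)=\operatorname{trdeg}K(a^{[r]})/K,\qquad H_{b/a}(r)=\operatorname{trdeg}K(a^{[r]},b^{[r]})/K(a^{[r]}).$$

**Lemma 4.** For $r\ge1$, we have $H_{b/a}(r+1)\le H_{b/a}(r)^{\langle r\rangle}$.

*Proof.* Call $u=\partial^\alpha b_i$ *$r$-free* if $|\alpha|\le r$ and $u$ is transcendental over the field generated by $K(a^{[r]})$ and the lower-ranked derivatives of $b$. There are exactly $H_{b/a}(r)$ such derivatives.

Suppose $|\alpha|\le r$ and $u$ is not $r$-free. Then $u$ is not $(r+1)$-free. Differentiating its minimal polynomial shows that no $\partial_ku$ is $(r+1)$-free either.

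At level $r$, encode $\partial^\alpha b_i$ by the monomial $X_{i0}^{r-|\alpha|}X_{i1}^{\alpha_1}\cdots X_{im}^{\alpha_m}$. We have shown that every degree-$r$ divisor of an $(r+1)$-free monomial is $r$-free. Apply Fact A. ∎

In particular, $H_a(r+1)\le H_a(r)^{\langle r\rangle}$. So the word representing $H_a(r)$ in Fact A is non-increasing in $r$, and is therefore eventually constant. Call its limit the *rank* $\operatorname{rk}a$. Thus $P_{\operatorname{rk}a}$ is the Kolchin polynomial of $a$, written in Gotzmann's form. We need two properties.

**(R1)** If $a$ is an $n$-tuple, then all entries of $\operatorname{rk}a$ are at most $m$, and at most $n$ of them equal $m$. This follows from $H_a(r)\le n\binom{r+m}{m}$.

**(R2)** Let $I(a)$ be the ideal of differential polynomials over $K$ vanishing at $a$. If $I(b)\subseteq I(a)$, then $\operatorname{rk}a\le\operatorname{rk}b$, with equality only if $I(a)=I(b)$. Indeed, a strict inclusion of these prime ideals gives $H_a(r)<H_b(r)$ for all large $r$.

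The next lemma says that extremal growth passes to subtuples.

**Lemma 5.** Suppose $r_0\ge\max(1,|\operatorname{rk}b|)$ and $H_b(r)=P_{\operatorname{rk}b}(r)$ for all $r\ge r_0$. Then $|\operatorname{rk}a|\le r_0$ for every subtuple $a$ of $b$.

*Proof.* We have $H_b=H_a+H_{b/a}$. For $r\ge r_0$, Lemma 4 and (2) give
$$H_b(r+1)\le H_a(r)^{\langle r\rangle}+H_{b/a}(r)^{\langle r\rangle}\le H_b(r)^{\langle r\rangle}=H_b(r+1).$$
Hence $H_a(r+1)=H_a(r)^{\langle r\rangle}$ for all $r\ge r_0$. So $\operatorname{rk}a$ is the word representing $H_a(r_0)$, which has length at most $r_0$. ∎

## 4. Components of differential systems

A *component* of a purely differential system is a minimal prime differential ideal containing it. A computable bound on the number of components is proved in [4], and coefficients of their Kolchin polynomials are estimated in [7]. We need the following explicit statement.

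**Proposition 6.** There is an elementary function $E$ with the following property. Let $K$ be algebraically closed. Consider a purely differential system in $N$ unknowns, of order and degree at most $s$, and put $z=m+N+s+T$.

(i) The system has at most $E(z)$ components.

(ii) If $I(b)$ is a component, then $|\operatorname{rk}a|\le E(z)$ for every subtuple $a$ of $b$.

*Proof.* For $m=0$, use Fact B and (R1). Let $m\ge1$. The derivatives of order at most $T$ are coordinates on $\mathbb A^\nu$, where $\nu=N\binom{T+m}{m}$.

*Step 1: a forest of varieties.* Its roots are the irreducible components of the subvariety of $\mathbb A^\nu$ defined by the system.

Let $Y$ be a node, with generic point $a$. For each leader $u$ of $a$, let $f_u$ be the irreducible polynomial relating $a_u$ to the lower-ranked non-leaders. By Fact B, $\deg f_u\le\deg Y$. The separant $S_u=\partial f_u/\partial u$ does not vanish at $a$. Define a polynomial $Q_Y$ as follows.

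- *Case 1:* $(\partial_kf_u)(a)\ne0$ for some $k$ and some leader $u$ of order less than $T$. Put $Q_Y=\partial_kf_u$.
- *Case 2:* otherwise. Put $Q_Y=\prod_uS_u$.

In Case 2, $a$ is a kernel. To see this, extend $\partial_k$ by setting $D_ka_w=a_{\partial_kw}$ for the non-leaders $w$ of order less than $T$, and then extend uniquely to algebraic elements. For a leader $u$ of order less than $T$, compare $D_k(f_u(a))=0$ with $(\partial_kf_u)(a)=0$. This gives $S_u(a)(D_ka_u-a_{\partial_ku})=0$, as required.

The children of $Y$ are the irreducible components of $Y\cap\{Q_Y=0\}$. Since $Q_Y(a)\ne0$, the forest has depth at most $\nu$.

Let $d_j$ be the sum of the degrees of the nodes at depth $j$. Since $\deg Q_Y\le\nu\deg Y$, Fact B gives $d_0\le s^\nu$ and $d_{j+1}\le\nu d_j^2$. So there are at most $(\nu+1)(\nu s^\nu)^{2^\nu}$ nodes.

*Step 2: every component comes from a node.* For each node in Case 2, fix $h$ and $\tilde a$ as in Fact C. Let $I(b)$ be a component, and choose a deepest node $Y$ whose equations vanish at $b^{[T]}$. Then $Q_Y(b)\ne0$. Every $f_u$ vanishes at $b$, and hence so do its derivatives. Therefore $Y$ is in Case 2.

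Let $R$ be $K[\tilde a^{[h]}]$ with the elements $S_u(\tilde a)$ inverted, for the leaders $u$ of order at most $h$. The assignment $\tilde a^{[h]}\mapsto b^{[h]}$ defines a $K$-homomorphism $\varphi$ on $R$. The non-leaders of $\tilde a$ of order greater than $h$ are algebraically independent over $R$. Adjoin them to $R$, and let $\varphi$ send them to the corresponding derivatives of $b$.

Every leader $w$ of $\tilde a$ of order greater than $h$ has the form $\theta u$, with $u$ a leader of order at most $h$. The polynomial
$$\theta f_u=S_uw+(\text{a polynomial in derivatives ranked below }w)$$
vanishes at both $\tilde a$ and $b$. By induction along the ranking, $w(\tilde a)$ lies in the domain of $\varphi$ and is sent to $w(b)$. Hence $I(\tilde a)\subseteq I(b)$.

Since $h\ge s$, the tuple $\tilde a$ solves the system. Minimality gives $I(\tilde a)=I(b)$. So there are no more components than nodes, which proves (i).

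*Step 3: the length of the rank.* By Step 2, the leaders of $b$ are the derivatives of its leaders of order at most $T$. The number $H_b(r)$ counts non-leaders of order at most $r$. By inclusion–exclusion it is polynomial for $r\ge mT$, so it equals $P_{\operatorname{rk}b}(r)$ there.

We have $0\le H_b(r)\le N(r+1)^m$. Interpolation at $mT,\dots,mT+m$ therefore bounds the absolute values of the coefficients of $P_{\operatorname{rk}b}$ by a number $\Lambda$ elementary in $z$.

Let $\lambda_k$ be the number of entries of $\operatorname{rk}b$ that are at least $k$, so that $\lambda_{m+1}=0$. Remove the first $\lambda_{k+1}$ summands from $P_{\operatorname{rk}b}$. The coefficient of $X^k$ in the remainder is $(\lambda_k-\lambda_{k+1})/k!$. Each removed summand has coefficients of absolute value at most $(\lambda_{k+1}+m+1)^m$. Hence
$$\lambda_k\le\lambda_{k+1}+m!\,\bigl(\Lambda+\lambda_{k+1}(\lambda_{k+1}+m+1)^m\bigr).$$
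Applying this $m+1$ times bounds $\lambda_0=|\operatorname{rk}b|$ by an elementary function of $z$. Lemma 5 with $r_0=\max(mT,\lambda_0)$ proves (ii). ∎

## 5. The upper bound

Extending $K$ does not affect whether 1 belongs to an ideal. We pass to the direct limit of $K$ along $\sigma$ and then to the algebraic closure. So we may assume that $K$ is algebraically closed and $\sigma$ is an automorphism.

For now, let $\Sigma(y,\sigma y)$ be of first order in $\sigma$, with $n$ unknowns and size at most $n$. Write $P^\iota$ for the result of applying a map $\iota$ to the coefficients of $P$.

A *path of length $\ell$* consists of an embedding $\iota:K\to L$ of differential fields and tuples $a_0,\dots,a_\ell\in L^n$ such that
$$P^{\iota\sigma^i}(a_i,a_{i+1})=0\qquad(P\in\Sigma,\ i<\ell).$$
Equivalently, it is a solution of
$$\Sigma_\ell=\Sigma\cup\sigma\Sigma\cup\dots\cup\sigma^{\ell-1}\Sigma,$$
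viewed as a purely differential system in $n(\ell+1)$ unknowns. Thus $\Sigma$ is consistent exactly when it has paths of every length.

We use the following terms.

- A *subpath* is a segment $(a_i,\dots,a_j)$, taken with the embedding $\iota\sigma^i$.
- The *type* at position $i$ is the ideal of differential polynomials $P$ with $P^{\iota\sigma^i}(a_i)=0$.
- A path $b$ is a *generization* of a path $a$ of the same length if $I(b)\subseteq I(a)$.

Since $\sigma(K)=K$, replacing $\iota$ by $\iota\sigma^i$ does not change ranks.

**Lemma 7.** If a path has equal types at two positions, then $\Sigma$ is consistent.

*Proof.* Take a subpath $(\iota;a_0,\dots,a_j)$, with $j\ge1$, whose first and last types both equal $\mathfrak p$. Let $(\iota';a'_0,\dots,a'_k)$ be any path with last type $\mathfrak p$.

The assignments $\iota(x)\mapsto\iota'\sigma^k(x)$ and $a_0\mapsto a'_k$ define an isomorphism between differential subfields of the two ambient fields. Amalgamate the fields along it. Then $(\iota';a'_0,\dots,a'_k,a_1,\dots,a_j)$ is a longer path with last type $\mathfrak p$. Repeating gives paths of every length. ∎

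**Proposition 8.** Let $\mathcal C$ be a class of paths closed under subpaths and generization. Suppose no path in $\mathcal C$ has equal types at two positions. Then every path in $\mathcal C$ has length less than $F_\kappa(c'(n+m))$, for an absolute constant $c'$.

*Proof.* Let $g(\ell)$ be the bound of Proposition 6 for $\Sigma_\ell$. By (3), there is an absolute constant $c\ge3$ such that
$$(\ell+1)(g(\ell)+1)\le G(\ell):=F_p^{(c)}(\ell)\qquad\text{for }\ell\ge n+m+3.$$

For a path $a$, put $\mu(a)=\min_i\operatorname{rk}a_i$. If $\mathcal C$ has paths of length $\ell$, let $\rho(\ell)$ be the largest value of $\mu$ on them. Each such path has a generization $b\in\mathcal C$ for which $I(b)$ is a component of $\Sigma_\ell$. By (R2), the maximum exists and is attained at such a $b$. Proposition 6(ii) gives
$$|\rho(\ell)|\le g(\ell).\tag{4}$$

*Step 1: descent.* We claim that every $a\in\mathcal C$ of length at least $(\ell+1)(g(\ell)+1)$ has $\mu(a)<\rho(\ell)$.

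The path $a$ contains $g(\ell)+1$ disjoint subpaths of length $\ell$. By Proposition 6(i), two of them have a common generization $b$, and $b\in\mathcal C$. Choose $i$ with $\operatorname{rk}b_i\le\rho(\ell)$. The types of both subpaths at position $i$ contain the type of $b$ at position $i$. If $\mu(a)\ge\rho(\ell)$, then both inclusions are equalities by (R2). So $a$ has a repeated type, a contradiction.

*Step 2: the lexicographic counter.* Put $\ell_0=n+m+c$ and $\ell_{i+1}=G(\ell_i)$. Suppose $\mathcal C$ has a path of length $\ell_q$, and write $\rho_i=\rho(\ell_i)$. Step 1 and (4) give
$$\rho_0>\rho_1>\dots>\rho_q,\qquad|\rho_i|\le\ell_{i+1}.$$

Define $G_0=G$ and $G_{k+1}(x)=G_k^{(x+1)}(x)$. We claim that if $\rho_i,\dots,\rho_j$ have the same entries $\ge k$, counted with multiplicity, then
$$\ell_{j+2}\le G_k(\ell_{i+1}).\tag{5}$$

For $k=0$ we have $i=j$, and (5) is an equality. Now suppose the entries $\ge k+1$ agree. The number of entries equal to $k$ is then non-increasing, and it starts at no more than $\ell_{i+1}$. So $[i,j]$ splits into at most $\ell_{i+1}+1$ intervals on which (5) holds for $k$. Composing these inequalities gives (5) for $k+1$.

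By (R1), $[0,q]$ splits into at most $n+1$ intervals on which (5) holds for $k=m$. Hence
$$\ell_{q+2}\le G_m^{(n+1)}(\ell_1)\le X:=G_m^{(n+2)}(\ell_0).$$
In particular $q$ is bounded. Taking $q$ maximal, we see that $\mathcal C$ has no path of length $\ell_{q+1}\le X$. If there is no such $q$, then $\mathcal C$ has no path of length $\ell_0\le X$.

*Step 3: the size of $X$.* We have $G_k(x)\le F_{p+k}^{(c)}(x)$ for $x\ge c$. Indeed, by induction,
$$G_{k+1}(x)\le F_{p+k}^{(c(x+1))}(x)\le F_{p+k+1}(c(x+1))\le F_{p+k+1}^{(2)}(x).$$
Therefore $X\le F_{p+m}^{(c(n+2))}(\ell_0)\le F_\kappa(\ell_0+c(n+2))$. ∎

**Proof of Theorem 1(a).** Let $\Sigma$ be inconsistent of size at most $s$. Treating $y,\sigma y,\dots,\sigma^{s-1}y$ as separate unknowns gives a system of first order in $\sigma$, for which we may take $n=s^2$. For each $\ell\ge1$, the solutions of the first $\ell$ shifts of the two systems correspond to each other.

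By Lemma 7, Proposition 8 applies to the class of all paths. So for $\ell=F_\kappa(c'(s^2+m))$, the first $\ell$ shifts of $\Sigma$ form an inconsistent purely differential system. It has at most $s(\ell+s)$ unknowns.

By Fact D and (3), it suffices to differentiate this system $F_p^{(c'')}(\ell)$ times, for an absolute constant $c''$. By (1), this number is at most $F_\kappa(c'(s^2+m)+c'')$. ∎

**Remark (elimination).** The same bound holds for the elimination problem of [2, 3, 4]. Suppose a system in unknowns $x,y$ has a nonzero consequence in $x$ alone, and measure its size in $y$ only. Apply Theorem 1(a) over the field $K(\theta\sigma^ix_j)$ and clear denominators. This produces a nonzero consequence in $x$ within the stated number of shifts and derivatives.

## 6. The lower bound

A system has no initial conditions, and its solutions may lie in any differential field. We therefore need long computations that terminate from *every* state, including meaningless ones.

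### 6.1 Machines

A *$j$-field* is a field $L$ of characteristic 0 with commuting derivations $\partial_1,\dots,\partial_j$ and elements $t_1,\dots,t_j$ satisfying $\partial_at_b=\delta_{ab}$. An example is $\mathbb Q(t_1,\dots,t_j)$. Write $[M]=\{0,1,\dots,M\}\subset L$.

A *$j$-machine* has registers $v=(v_0,\dots,v_k)$, with $k\ge1$, and finitely many rules $(\mathcal E,q)$.

- $\mathcal E$ is a finite set of equations of degree at most 2 with integer coefficients. They involve $t_1,\dots,t_j$, the old values $v$, the new values $v'$, and first derivatives of these values. A prime always denotes a new value.
- The *query* $q$ is a register or the constant 0.

Every vector in $L^{k+1}$ is a state. *With bound $M$*, the machine can step from $v$ to $v'$ if some rule has $\mathcal E(v,v')$ true and $q(v)\in[M]$.

We call $v_0$ the *location*. A state is *final* if its location is 1. Put $\operatorname{in}(x)=(0,x,0,\dots,0)$.

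Let $\Phi:\mathbb N\to\mathbb N$ satisfy $\Phi(M)\ge M$. A $j$-machine is an *amplifier for $\Phi$* if, in every $j$-field and with every bound $M$:

- **(A1)** there is no infinite run from any state;
- **(A2)** a final state is reachable from $\operatorname{in}(x)$ if and only if $x\in[\Phi(M)]$.

In the tables below, $a\to b$ means $v_0=a$ and $v'_0=b$. Any other register, or vector of registers, whose primed name is not displayed is unchanged.

**Lemma 9.** There is a 0-machine that is an amplifier for $F_2$.

*Proof.* Use registers $(v_0,x,y)$ and the following rules.

| Locations | Query | Equations |
|---|---|---|
| $0\to2$ | $0$ | $y'$ arbitrary |
| $2\to2$ | $y$ | $y'=y-1,\ x=2x'$ |
| $2\to2$ | $y$ | $y'=y-1,\ x=2x'+1$ |
| $2\to1$ | $x$ | none |

From any state, the loop at location 2 runs at most $M+1$ times. This gives (A1).

By choosing $y$, we can make the loop run $k$ times for any $k\le M+1$. The accepted inputs are therefore the numbers $2^ka+b$ with $k\le M+1$, $a\in[M]$ and $b\in[2^k-1]$. They form the set $[2^{M+1}(M+1)-1]=[F_2(M)]$. ∎

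### 6.2 Recursion

Let $C$ and $A$ be $j$-machines, and let $h\ge1$. We define the *stack system* $\mathcal S_h(C,A)$ with bound $M$. Its states are lists $(f_1,\dots,f_i)$ of height $1\le i\le h$. The frame $f_1$ is a state of $C$, and the other frames are states of $A$.

Let $f$ be the last frame, and let $(\mathcal E,q)$ be a rule of its machine. There are three kinds of move.

- **Step.** If $\mathcal E(f,f')$ holds and $q(f)\in[M]$, replace $f$ by $f'$.
- **Call.** If $i<h$ and $\mathcal E(f,f')$ holds, replace $f$ by $f'$ and append $\operatorname{in}(q(f))$.
- **Return.** If $i>1$ and $f$ is final, delete $f$.

**Lemma 10.** Suppose $A$ is an amplifier for $\Phi$.

(a) The lists $(f)$ and $(f')$ can be consecutive visits to height 1 in a run of $\mathcal S_h(C,A)$ if and only if $f\to f'$ is a step of $C$ with bound $\Phi^{(h-1)}(M)$.

(b) Every infinite run of $\mathcal S_h(C,A)$ visits height 1 infinitely often.

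(c) $\mathcal S_h(A,A)$ has no infinite run. From $(\operatorname{in}(x))$ it can reach a list consisting of one final frame if and only if $x\in[\Phi^{(h)}(M)]$.

*Proof.* For each $h$, part (c) follows from (a), (b), (A1) and (A2). Parts (a) and (b) are immediate for $h=1$.

Let $h>1$. While the height stays above 1, the frames after the first perform a run of $\mathcal S_{h-1}(A,A)$. By (c) for $h-1$, this cannot continue forever. This proves (b).

By the same statement, a call from height 1 with argument $x$ can return exactly when $x\in[\Phi^{(h-1)}(M)]$. This set contains $[M]$, so step moves add no further transitions. This proves (a). ∎

One more derivation lets a fixed number of registers hold a stack whose height depends on $M$.

**Lemma 11.** For every $j\ge0$, there is a $j$-machine $A_j$ with $O(3^j)$ registers and rules that is an amplifier for $F_{j+2}$.

*Proof.* Lemma 9 gives $A_0$. Suppose $A=A_j$ has been constructed. Let $L$ be a $(j+1)$-field, and write $\partial=\partial_{j+1}$ and $t=t_{j+1}$. Then $L_0=\ker\partial$ is a $j$-field. For $d\in\mathbb N$, the kernel of $\partial^d$ consists of the polynomials in $t$ over $L_0$ of degree less than $d$. Their coefficients are unique.

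The new machine has registers $v_0,x,d,y$ and three vectors of registers $f,S,Z$, each as long as a state of $A$. Call $(d,f,S)$ *valid* if
$$d\in[M],\qquad\partial f=0,\qquad\partial^dS=0.$$
A valid triple encodes the list $(f_1,\dots,f_d,f)$, where
$$S=f_d+tf_{d-1}+\dots+t^{d-1}f_1.$$
This is a bijection from the valid triples onto the states of $\mathcal S_{M+1}(A,A)$ over $L_0$.

The rules are listed below. The step and call rules are included once for each rule $(\mathcal E,q)$ of $A$.

| Locations | Query | Equations |
|---|---|---|
| $0\to2$ | $0$ | $d'=0,\ S'=0,\ f'=\operatorname{in}(x)$ |
| $2\to3$ | $d$ | $\partial f=0,\ y'=d,\ Z'=S$ |
| $3\to3$ | $y$ | $y'=y-1,\ Z'=\partial Z$ |
| $3\to4$ | $0$ | $y=0,\ Z=0$ |
| $4\to2$ (step) | $q(f)$ | $\mathcal E(f,f')$ |
| $4\to2$ (call) | $0$ | $\mathcal E(f,Z'),\ \partial Z'=0,\ S'=Z'+tS,\ f'=\operatorname{in}(q(f)),\ d'=d+1$ |
| $4\to2$ (return) | $0$ | $f$ final, $S=f'+tS',\ d'=d-1$ |
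| $4\to1$ | $0$ | $f$ final, $d=0$ |

The loop at location 3 runs at most $M+1$ consecutive times. The machine can pass from location 2 to location 4 exactly when $(d,f,S)$ is valid, and it leaves this triple unchanged on the way.

Between two valid triples, the rules $4\to2$ describe exactly the moves of $\mathcal S_{M+1}(A,A)$. The height restrictions follow from $d,d'\in[M]$. For a return, validity of the new triple makes $f'$ constant in $t$ and $S'$ polynomial in $t$. So $S=f'+tS'$ forces $f'=f_d$.

An infinite run would visit location 4 infinitely often. From the second visit on, the triple at each visit has been validated. We would obtain an infinite run of the stack system, contrary to Lemma 10(c). This proves (A1).

By Lemma 10(c), the accepted inputs form the set $[F_{j+2}^{(M+1)}(M)]=[F_{j+3}(M)]$. This proves (A2).

Finally, a machine with $k$ registers and $R$ rules gives one with $3k+4$ registers and $2R+6$ rules. ∎

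### 6.3 From machines to equations

**Lemma 12.** Let $C$ be an $m$-machine with $|C|$ registers and rules in total, and let $n\ge1$. One can construct in elementary time a system $\Sigma(C,n)$ over $\mathbb Q$ with $O(3^mn+|C|)$ unknowns, degree at most 3, and orders at most 1. For some integer $M^*\ge F_{m+3}(n)$, it has the following properties.

(a) $\Sigma(C,n)$ is consistent if and only if $C$, with bound $M^*$, has an infinite run in some $m$-field.

(b) If $C$ has a run of length $\ell$ with bound $M^*$, then $\Sigma(C,n)$ has a path of length $\ell$.

*Proof.* Consider $\mathcal S_h(C,A_m)$ with $h=2n+2$ and bound 0. Put
$$M^*=F_{m+2}^{(2n+1)}(0)\ge F_{m+2}^{(n+1)}(n)=F_{m+3}(n).$$

Introduce unknowns for $t_1,\dots,t_m$, for the height, and for the registers of $h$ frames. Frames above the current height are ignored.

A *move type* $\tau$ specifies a height, a kind of move and, where relevant, a rule. Since the bound is 0, a query condition is just the equation $q=0$. Each move type is therefore a conjunction of equations of degree at most 2 between the unknowns and their shifts.

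Add an unknown $e_\tau$ for each move type, and impose
$$\sigma t_b=t_b,\qquad\partial_at_b=\delta_{ab},\qquad\sum_\tau e_\tau=1,\qquad e_\tau P=0,$$
where $P=0$ ranges over the equations of $\tau$.

At each time some $e_\tau$ is nonzero. So a finite or infinite path gives a run of the stack system in an $m$-field. Conversely, a run gives a path, with $e_\tau\in\{0,1\}$ recording the move.

The system is consistent exactly when it has an infinite path. Indeed, a prime differential ideal containing all shifts of the system gives such a path in its fraction field, and the converse is immediate. Both claims now follow from Lemma 10(a) and (b). ∎

**Proof of Theorem 1(b).** Let $C$ have a single rule, with query $y$ and equation $y'=y-1$. With bound $M^*$ it has no infinite run in any $m$-field. It has a run of length $M^*+1$ in $\mathbb Q(t_1,\dots,t_m)$. By Lemma 12, $\Sigma(C,n)$ is inconsistent and has a path of length $F_{m+3}(n)$. ∎

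## 7. Proof of Theorem 2

*Membership.* Compute the bound of Theorem 1(a), write down the corresponding shifts and derivatives, and test whether they generate the unit ideal. The total time is elementary in the bound and the input length. By (1), the problem is in $\mathbf F_\kappa$ for fixed $m$. Since $F_\kappa(x)\le F_\omega(x+\kappa)$, it is in ACK when $m$ is part of the input.

*Hardness.* For $3\le k\le\omega$, the following problem is $\mathbf F_k$-complete [8, §2.3.2]. Given a deterministic counter machine $\mathcal M$ of size $n$ whose counter sum stays at most $F_k(n)$, decide whether it halts.

Take $k=m+3$. If $\mathcal M$ halts, it never repeats a configuration. So it halts within
$$n(F_k(n)+1)^n\le F_2^{(2)}(F_k(n))\le F_k(n+2)$$
steps.

Build a machine $C$ with registers for the counters and two further registers $y,w$. Its locations are 0 and the control states of $\mathcal M$. It has the following rules.

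- From location 0, reset the counters, choose $y'$ arbitrarily, and enter the initial control state.
- Simulate each instruction of $\mathcal M$, while querying and decrementing $y$. Express a test $x\ne0$ by $xw'=1$.
- From the halting state, return to location 0.

Consider $\Sigma(C,n+2)$, for which $M^*\ge F_k(n+2)$. If $\mathcal M$ halts, then $C$ can repeat its computation forever, choosing $y=M^*$ each time.

Conversely, the countdown forces any infinite run of $C$ to visit location 0 infinitely often. Between two consecutive visits, $C$ performs a faithful halting computation of $\mathcal M$. By Lemma 12(a), $\Sigma(C,n+2)$ is consistent exactly when $\mathcal M$ halts.

For ACK-hardness use the same reduction with $m=n$, noting that $F_\omega(n)\le F_{n+3}(n)$. ∎

## 8. Proof of Theorem 3

(a) Take $m=0$, let $\sigma$ be the identity on $\overline K$, and put
$$\Sigma=\{\sigma y-f(y),\ h(y)\}.$$
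Let $\mathcal C$ consist of the paths $(a_0,\dots,a_\ell)$ such that $h(f^{(k)}(a_0))\ne0$ for some $k$. This class is closed under generization.

The least such $k$ is at least $\ell$, so $\mathcal C$ is closed under subpaths. The type at position $i$ determines $k-i$, which is the least $j$ with $h(f^{(j)}(a_i))\ne0$. Hence no type repeats.

A sequence whose first nonzero term has index $k$ gives a path of length $k$ in $\mathcal C$. Proposition 8 gives $k<F_3(c'n)$. Over $\mathbb Q$, computing this many terms decides zeroness in TOWER.

(b) Put $M_0=1$ and $M_{k+1}=M_k2^{M_k}$. We construct a polynomial recurrence in $4k$ variables and a polynomial $\chi_k$ in these variables, all of degree at most $2k$. At time $i$, the value of $\chi_k$ will be 1 if $M_k$ divides $i+1$, and 0 otherwise.

Start with $\chi_0=1$. Given $\chi=\chi_k$ and $M=M_k$, add a variable $\zeta$ whose constant value is a primitive $2^M$-th root of unity. Add variables $y,z,w$ with initial values $\zeta,\zeta,1$ and updates
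$$y'=(1-\chi)y+\chi\zeta y,\qquad z'=(1-\chi)z^2+\chi\zeta y,\qquad w'=(1-\chi)\,\frac{w(1+z)}2+\chi.$$

During the $r$-th block of $M$ steps, $y=\zeta^r$, and $z$ runs through $y,y^2,\dots,y^{2^{M-1}}$. At the last step of the block,
$$\frac{w(1+z)}2=\prod_{e<M}\frac{1+y^{2^e}}2=2^{-M}\sum_{e<2^M}y^e.$$
This equals 1 if $2^M$ divides $r$, and 0 otherwise. So $\chi_{k+1}=\chi\,w(1+z)/2$ has the required values.

The first nonzero value of $\chi_k$ has index $M_k-1\ge\operatorname{tow}(k)-1$. ∎
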